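\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Instability of Half-Solitons on Star Graphs]
{An Elementary Proof of the Instability of Half-Solitons on Star Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the half-soliton state of the focusing nonlinear Schr\"{o}dinger equation on a star graph
with $N \geq 3$ edges and Kirchhoff conditions. Kairzhan and Pelinovsky established its orbital instability
for the nonlinearity $|\Psi|^{2p}\Psi$ with $p \in \left[\frac12,2\right)$ by means of normal forms.
We give a short proof which needs no spectral analysis, no modulation equations, and no normal forms.
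It rests on two exact identities, for the momentum along a pair of edges and for the overlap of the two
corresponding components, and on a convexity inequality. The proof covers the whole subcritical range $p \in (0,2)$.
\end{abstract}

\maketitle

\section{Introduction}

Differential equations on metric graphs describe waves in thin branched structures \cite{BK}.
For the nonlinear Schr\"{o}dinger (NLS) equation, the basic example is the star graph, in which $N$ half-lines meet at one vertex.
Its simplest standing wave, the half-soliton state, carries one half of the NLS soliton on each edge.
A survey of standing waves on graphs can be found in \cite{KNP}.

Adami, Cacciapuoti, Finco, and Noja \cite{AdamiJPA} found that, for $N = 3$ and the cubic nonlinearity,
the half-soliton state is a saddle point of the energy at fixed mass. By the work of Adami, Serra, and Tilli \cite{AdamiCV},
a star graph with $N \geq 3$ has no ground state at all, since minimizing sequences run away along an edge.
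The dynamics of solitons far from the vertex was recently studied by Caliaro and Noja \cite{CN}.

Kairzhan and Pelinovsky \cite{KP1} showed that the second variation of the constrained energy at the half-soliton state
is nonnegative and degenerate, so that the saddle appears only at the cubic order. Their main theorem states that
the half-soliton state is orbitally unstable for $N \geq 3$ and $p \in \left[\frac12,2\right)$.
The proof combines spectral and coercivity estimates for the linearized operators, two symplectically orthogonal decompositions,
and a comparison of the NLS flow with a truncated Hamiltonian system of $N-1$ degrees of freedom.
The same authors observed in \cite{KP2} that the momentum is monotone in time on the so-called balanced star graphs.
Together with Goodman \cite{KPG}, they used this property to prove the drift of shifted states, and they adapted
the analysis of \cite{KP1} to the half-soliton state of the cubic NLS equation on such graphs.

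In this paper, we prove the instability theorem of \cite{KP1} for all $p \in (0,2)$ by a direct argument.
We take solutions of the form $(u,v,\dots,v)$ with the mass of the half-soliton state and with a smaller energy,
and we follow the two quantities
$$
A = \im \int_0^{\infty} u \bar{v} \, dx, \qquad P = \im \int_0^{\infty} (\bar{u} u' - \bar{v} v') \, dx,
$$
which are bounded in time. The derivative of $A$ is the sum of an integral term $G$ and a vertex term of size $|v'(0)|$.
Near the half-soliton orbit, $|G|$ is at least the energy deficit of the solution. The derivative of $P$ is a positive
multiple of $|v'(0)|^2$. Hence a linear combination of $A$ and $P$ grows linearly for as long as the solution stays near the orbit,
and so the solution must leave.

Several ingredients are borrowed. Bounding the derivative of an auxiliary functional by the energy deficit, through concavity of the energy
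along the flow of that functional, is the method of Shatah and Strauss \cite{SS} and of Grillakis, Shatah, and Strauss \cite{GSS}.
It was extended to degenerate problems by Ohta \cite{Ohta} and Maeda \cite{Maeda}. Transfer of mass between components was
exploited for NLS systems by Correia, Oliveira, and Silva \cite{COS}. The identity for $P$ is a variant of the momentum balance
in \cite{KP2}, and the direction in which we perturb the half-soliton state is taken from \cite{KP1}.
What appears to be new is the choice of $A$. Its flow is a rotation of the edges into each other which
{\em violates} the vertex conditions. This reduces the variational estimate to a classical inequality on a single half-line,
at the price of a vertex term that the momentum absorbs.

Section 2 introduces the setting and states two theorems. The initial data are constructed in Section 3,
and the instability is proven in Section 4.

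\section{Main results}

Let $\Gamma$ be the star graph with $N \geq 3$ edges, each identified with $\mathbb{R}^+$, and put $m := N-1$.
A function on $\Gamma$ is a vector $\Psi = (\psi_1,\dots,\psi_N)$ of complex-valued functions on $\mathbb{R}^+$.
The spaces $L^q(\Gamma)$ and $H^k(\Gamma)$ are direct sums over the edges, with no conditions at the vertex.
The form domain and the domain of the self-adjoint Kirchhoff Laplacian $\Delta$ are
\begin{align*}
H^1_{\Gamma} & := \{ \Psi \in H^1(\Gamma) : \; \psi_1(0) = \dots = \psi_N(0) \}, \\
H^2_{\Gamma} & := \{ \Psi \in H^2(\Gamma) \cap H^1_{\Gamma} : \; \psi_1'(0) + \dots + \psi_N'(0) = 0 \},
\end{align*}
and $H^{-1}_{\Gamma}$ is the dual of $H^1_{\Gamma}$. Primes denote derivatives in $x$, dots denote derivatives in $t$,
and $\| \cdot \|$ is the norm of $L^2(\mathbb{R}^+)$. The NLS equation reads
\begin{equation}
\label{nls}
i \dot{\Psi} = -\Delta \Psi - f(\Psi), \qquad f(z) := (p+1) |z|^{2p} z,
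\end{equation}
where $f$ acts on each component. The energy and the mass are defined on all of $H^1(\Gamma)$ by
$$
E(\Psi) := \| \Psi' \|^2_{L^2(\Gamma)} - F(\Psi), \qquad
F(\Psi) := \| \Psi \|_{L^{2p+2}(\Gamma)}^{2p+2}, \qquad
Q(\Psi) := \| \Psi \|^2_{L^2(\Gamma)}.
$$

We quote only two results, both on the Cauchy problem.
\begin{itemize}
\item[(a)] For $p \in (0,2)$ and $\Psi_0 \in H^1_{\Gamma}$, equation (\ref{nls}) has a unique solution
$\Psi \in C(\mathbb{R},H^1_{\Gamma}) \cap C^1(\mathbb{R},H^{-1}_{\Gamma})$ with $\Psi(0) = \Psi_0$.
It satisfies Duhamel's formula and conserves $E$ and $Q$. See \cite[Section 2]{AdamiJDE} or \cite{CFN}.

\item[(b)] Let $\mathcal{L}$ generate a contraction semigroup on a reflexive Banach space $X$, and let $g : X \to X$ be Lipschitz.
If $y \in C([0,T],X)$ solves $\dot{y} = \mathcal{L} y + g(y)$ in Duhamel's form and $y(0) \in D(\mathcal{L})$, then
$y \in C([0,T],D(\mathcal{L})) \cap C^1([0,T],X)$. See \cite[Proposition 4.3.9]{CH}.
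\end{itemize}

The {\em half-soliton state} is $\Phi := (\phi,\dots,\phi) \in H^2_{\Gamma}$ with $\phi(x) := \sech^{1/p}(px)$. Since
\begin{equation}
\label{ode}
-\phi'' + \phi = (p+1) \phi^{2p+1}, \qquad \phi' = -\phi \tanh(px) = -\phi \sqrt{1 - \phi^{2p}},
\end{equation}
the function $e^{it} \Phi$ solves (\ref{nls}). Other frequencies are obtained by scaling. Multiplying the first equation
in (\ref{ode}) by $\phi$, squaring the second one, and integrating, we get
\begin{equation}
\label{integrals}
\| \phi \|^2 + \| \phi' \|^2 = (p+1) \int_0^{\infty} \phi^{2p+2} dx, \qquad
\| \phi \|^2 - \| \phi' \|^2 = \int_0^{\infty} \phi^{2p+2} dx.
\end{equation}
We denote the distance to the orbit of $\Phi$ by
$$
d(\Psi) := \min_{\theta \in \mathbb{R}} \| e^{-i\theta} \Psi - \Phi \|_{H^1(\Gamma)},
$$
and we let $\mathcal{S}$ be the space of all $\Psi \in H^1(\Gamma)$ of the form $\Psi = (u,v,\dots,v)$.

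The first theorem supplies the initial data. The second one is the main result.

\begin{theorem}
\label{theorem-saddle}
Let $N \geq 3$ and $p > 0$. For small $a \in \mathbb{R}$, there exists $\Psi_a \in H^2_{\Gamma} \cap \mathcal{S}$
such that $Q(\Psi_a) = Q(\Phi)$, $\| \Psi_a - \Phi \|_{H^1(\Gamma)} = \mathcal{O}(|a|)$, and
\begin{equation}
\label{cubic}
E(\Psi_a) = E(\Phi) - \beta a^3 + \mathcal{O}(a^4), \qquad \beta > 0.
\end{equation}
In particular, $\Phi$ is a saddle point of the energy at fixed mass.
\end{theorem}

\begin{theorem}
\label{theorem-instability}
Let $N \geq 3$ and $p \in (0,2)$. There exists $\epsilon > 0$ with the following property.
For every $\delta > 0$, one can find $\Psi_0 \in H^1_{\Gamma}$ with $\| \Psi_0 - \Phi \|_{H^1(\Gamma)} \leq \delta$
such that the solution of (\ref{nls}) with $\Psi(0) = \Psi_0$ satisfies
\begin{equation}
\label{exit}
d(\Psi(t_0)) > \epsilon \quad \mbox{for some} \;\; t_0 > 0.
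\end{equation}
In fact, (\ref{exit}) holds for every $\Psi_0 \in H^2_{\Gamma} \cap \mathcal{S}$ with $Q(\Psi_0) = Q(\Phi)$ and $E(\Psi_0) < E(\Phi)$.
\end{theorem}

\begin{remark}
For $p \in \left[\frac12,2\right)$, the first assertion of Theorem \ref{theorem-instability} is the instability theorem of \cite{KP1}.
The two preparatory theorems of that paper, on the second variation and on the reduction of the action to its kernel,
are not needed here. Of their content, we recover only the saddle point property.
\end{remark}

\section{Proof of Theorem \ref{theorem-saddle}}

Let $k := (m,-1,\dots,-1) \in \mathbb{R}^N$, so that $\sum_j k_j = 0$ and $\sum_j k_j^3 = m^3 - m > 0$. Define
$$
Z_a := \Phi - a \phi' k, \quad \mbox{with components} \quad \phi(x) \left[ 1 + a k_j \tanh(px) \right].
$$
Since $\phi'(0) = 0$ and $\sum_j k_j = 0$, we have $Z_a \in H^2_{\Gamma} \cap \mathcal{S}$. The condition $\sum_j k_j = 0$
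also removes the linear terms from the expansions
\begin{align*}
Q(Z_a) & = Q(\Phi) + a^2 |k|^2 \| \phi' \|^2, \\
\| Z_a \|^2_{H^1(\Gamma)} & = \| \Phi \|^2_{H^1(\Gamma)} + a^2 |k|^2 \left( \| \phi' \|^2 + \| \phi'' \|^2 \right), \\
F(Z_a) & = F(\Phi) + a^2 |k|^2 (p+1)(2p+1) \int_0^{\infty} \phi^{2p} (\phi')^2 dx + \beta a^3 + \mathcal{O}(a^4),
\end{align*}
where
$$
\beta := \binom{2p+2}{3} (m^3 - m) \int_0^{\infty} \phi^{2p+2} \tanh^3(px) \, dx > 0.
$$
The last expansion is the binomial series for $[1 + a k_j \tanh(px)]^{2p+2}$, which converges uniformly in $x$ for small $a$ and every $p > 0$.

Differentiate the first equation in (\ref{ode}), multiply it by $\phi'$, and integrate by parts with $\phi'(0) = 0$.
This shows that the coefficients of $a^2$ in $\| Z_a \|^2_{H^1(\Gamma)}$ and in $F(Z_a)$ are equal.
Therefore, the action $\Lambda := E + Q = \| \cdot \|^2_{H^1(\Gamma)} - F$ satisfies
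$$
\Lambda(Z_a) = \Lambda(\Phi) - \beta a^3 + \mathcal{O}(a^4).
$$
Now set $\Psi_a := \lambda_a Z_a$ with $\lambda_a := \sqrt{Q(\Phi)/Q(Z_a)} = 1 + \mathcal{O}(a^2)$. By the expansions above and
the first identity in (\ref{integrals}),
$$
\frac{d}{d\lambda} \Lambda(\lambda Z_a) \Big|_{\lambda = 1} = 2 \| Z_a \|^2_{H^1(\Gamma)} - 2(p+1) F(Z_a) = \mathcal{O}(a^2),
$$
while the second derivative in $\lambda$ is bounded near $\lambda = 1$. Hence $\Lambda(\Psi_a) = \Lambda(Z_a) + \mathcal{O}(a^4)$.
As $Q(\Psi_a) = Q(\Phi)$, this gives (\ref{cubic}). \qed

\section{Proof of Theorem \ref{theorem-instability}}

Throughout this section, $p \in (0,2)$. For $\Psi = (u,v,\dots,v) \in \mathcal{S}$, we define
\begin{align*}
A(\Psi) & := \im \int_0^{\infty} u \bar{v} \, dx, \\
P(\Psi) & := \im \int_0^{\infty} (\bar{u} u' - \bar{v} v') \, dx, \\
G(\Psi) & := \re \int_0^{\infty} \left[ f(u) \bar{v} - f(v) \bar{u} \right] dx.
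\end{align*}
These functionals are continuous on $\mathcal{S}$ and invariant under $\Psi \mapsto e^{i\theta} \Psi$.
We first compute the time derivatives of $A$ and $P$, then bound $|G|$ from below, and finally combine the two results.

\subsection{Step 1: Two identities}

\begin{lemma}
\label{lem-identities}
If $\Psi_0 \in H^2_{\Gamma} \cap \mathcal{S}$, then $\Psi(t) \in H^2_{\Gamma} \cap \mathcal{S}$ for all $t \geq 0$,
the functions $A(\Psi(t))$ and $P(\Psi(t))$ are of class $C^1$, and
\begin{equation}
\label{identities}
\dot{A} = G + N \re \big( \overline{v(0)} \, v'(0) \big), \qquad \dot{P} = N(N-2) \, |v'(0)|^2,
\end{equation}
where $v(0)$ and $v'(0)$ are the values at the vertex at time $t$.
\end{lemma}

\begin{proof}
By uniqueness, the solution remains invariant under permutations of the edges $2,\dots,N$. On any interval $[0,T]$, all its components
are bounded by some constant $R$, so $f$ may be replaced by the globally Lipschitz function $(p+1) \min(|z|,R)^{2p} z$.
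Then (b), with $X = L^2(\Gamma)$ and $\mathcal{L} = i \Delta$, gives $\Psi \in C([0,T],H^2_{\Gamma}) \cap C^1([0,T],L^2(\Gamma))$. Thus
$$
\dot{u} = i (u'' + f(u)), \quad \dot{v} = i (v'' + f(v)), \quad u(0) = v(0), \quad u'(0) = -m v'(0).
$$
The first identity follows from
$$
\dot{A} = G + \re \int_0^{\infty} (u'' \bar{v} - u \bar{v}'') \, dx = G + \re \big( u(0) \overline{v'(0)} - u'(0) \overline{v(0)} \big).
$$

For the second one, let $w(x) := u(x)$ for $x \geq 0$ and $w(x) := v(-x)$ for $x < 0$.
Then $w \in C([0,T],H^1(\mathbb{R})) \cap C^1([0,T],L^2(\mathbb{R}))$ and $P = B(w,w)$, where the real bilinear form
$B(w_1,w_2) := \im \int_{\mathbb{R}} \bar{w}_1 w_2' \, dx$ is symmetric on $H^1(\mathbb{R})$. Therefore
$$
P(t+\tau) - P(t) = B\big( w(t+\tau) - w(t), \, w(t+\tau) + w(t) \big).
$$
Dividing by $\tau$, letting $\tau \to 0$, and using the equation on each half-line, we obtain
$$
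\dot{P} = 2 \im \int_{\mathbb{R}} \overline{\dot{w}} \, w' \, dx
= - \int_{\mathbb{R} \setminus \{0\}} \left( |w'|^2 + |w|^{2p+2} \right)' dx = |u'(0)|^2 - |v'(0)|^2.
$$
The right-hand side equals $(m^2 - 1) |v'(0)|^2$, and $m^2 - 1 = N(N-2)$.
\end{proof}

\subsection{Step 2: The energy on a single edge}

The next lemma is classical \cite{Nagy,CL}. We include its short proof, in which no boundary condition is imposed at $x = 0$.

\begin{lemma}
\label{lem-edge}
Let $\mathcal{E}(\psi) := \int_0^{\infty} ( |\psi'|^2 - |\psi|^{2p+2} ) \, dx$. If $\psi \in H^1(\mathbb{R}^+)$ and
$\| \psi \| = \| \phi \|$, then $\mathcal{E}(\psi) \geq \mathcal{E}(\phi)$.
\end{lemma}

\begin{proof}
Let $\rho := |\psi|$ and $M := \max \rho$. Since $|\rho'| \leq |\psi'|$ and $\rho$ takes every value in $(0,M]$,
\begin{align*}
\mathcal{E}(\psi) + M^{2p} \| \psi \|^2 & \geq 2 \int_0^{\infty} |\rho'| \, \rho \sqrt{M^{2p} - \rho^{2p}} \, dx \\
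& \geq 2 \int_0^M r \sqrt{M^{2p} - r^{2p}} \, dr = 2 M^{p+2} \| \phi' \|^2,
\end{align*}
where the last step is the substitution $r = M \phi(x)$ together with (\ref{ode}). Hence
$\mathcal{E}(\psi) \geq 2 M^{p+2} \| \phi' \|^2 - M^{2p} \| \phi \|^2$.
By (\ref{integrals}), $(p+2) \| \phi' \|^2 = p \| \phi \|^2$, so the derivative of this lower bound in $M$ is
$2p \| \phi \|^2 (M^{p+1} - M^{2p-1})$. As $p < 2$, the bound is smallest at $M = 1$, where it equals
$2 \| \phi' \|^2 - \| \phi \|^2 = \mathcal{E}(\phi)$.
\end{proof}

\subsection{Step 3: Rotation of the edges}

\begin{lemma}
\label{lem-rotation}
There exists $\epsilon > 0$ such that every $\Psi \in \mathcal{S}$ with $Q(\Psi) = Q(\Phi)$ and $d(\Psi) \leq \epsilon$ satisfies
\begin{equation}
\label{key}
E(\Phi) - E(\Psi) \leq |G(\Psi)|.
\end{equation}
\end{lemma}

\begin{proof}
After a change of phase, we may assume that $\| \Psi - \Phi \|_{H^1(\Gamma)} \leq \epsilon$.
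For $s \in \mathbb{R}$, define $R_s \Psi := (u_s,v_s,\dots,v_s) \in \mathcal{S}$ by
$$
u_s := u \cos s + \sqrt{m} \, v \sin s, \qquad v_s := v \cos s - \frac{u \sin s}{\sqrt{m}}.
$$
This is a rotation of the vector $(u,\sqrt{m}\, v)$, so it preserves $Q(\Psi)$ and $\| \Psi' \|_{L^2(\Gamma)}$. Set
$$
h(s,\Psi) := F(R_s \Psi) = \int_0^{\infty} \left( |u_s|^{2p+2} + m |v_s|^{2p+2} \right) dx.
$$
The function $|z|^{2p+2}$ is of class $C^2$ on $\mathbb{C} = \mathbb{R}^2$ and $H^1(\mathbb{R}^+) \subset L^2 \cap L^{\infty}$.
Hence $F$ is of class $C^2$ on $H^1(\Gamma)$, and $\partial_s^2 h$ is jointly continuous in $(s,\Psi)$. Direct differentiation gives
$$
\partial_s h(0,\Psi) = 2 \sqrt{m} \, G(\Psi), \qquad \partial_s^2 h(0,\Phi) = 4p(p+1) F(\Phi) > 0.
$$
Moreover, for $\Psi = \Phi$ and small $s$, the difference
$\| u_s \| - \| v_s \| = (m^{1/2} + m^{-1/2}) \| \phi \| \sin s$ has the sign of $s$.
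By continuity, we can choose first $s_0 \in \big(0,\frac{1}{2\sqrt{m}}\big)$ and then $\epsilon > 0$ so small that,
whenever $\| \Psi - \Phi \|_{H^1(\Gamma)} \leq \epsilon$,
\begin{itemize}
\item[(i)] $h(\cdot,\Psi)$ is convex on $[-s_0,s_0]$;
\item[(ii)] $\| u_s \| - \| v_s \|$ is negative at $s = -s_0$ and positive at $s = s_0$.
\end{itemize}
By (ii), there is $s \in (-s_0,s_0)$ with $\| u_s \| = \| v_s \|$. Since $Q(R_s \Psi) = N \| \phi \|^2$, both norms are equal to $\| \phi \|$.
Applying Lemma \ref{lem-edge} on each edge and then using (i), we find
$$
E(\Phi) \leq E(R_s \Psi) = E(\Psi) - \left[ h(s,\Psi) - h(0,\Psi) \right] \leq E(\Psi) - 2 \sqrt{m} \, s \, G(\Psi).
$$
As $2 \sqrt{m} \, |s| \leq 1$, this proves (\ref{key}).
\end{proof}

\subsection{Step 4: Exit from the neighborhood of the orbit}

Fix $\epsilon$ from Lemma \ref{lem-rotation}. There is a constant $C$, depending only on $N$ and $p$, which bounds
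$|A|$, $|P|$, and $N |v(0)|$ on the set $\{ \Psi \in \mathcal{S} : d(\Psi) \leq \epsilon \}$, because this set is bounded in $H^1(\Gamma)$.

Let $\Psi_0 \in H^2_{\Gamma} \cap \mathcal{S}$ satisfy $Q(\Psi_0) = Q(\Phi)$ and $\eta := E(\Phi) - E(\Psi_0) > 0$.
Suppose that $d(\Psi(t)) \leq \epsilon$ for all $t \in [0,T]$. Conservation of mass and energy and Lemma \ref{lem-rotation}
give $|G(\Psi(t))| \geq \eta$ on $[0,T]$. By continuity, $G(\Psi(t))$ has a constant sign $\sigma \in \{-1,1\}$ there.
Since $N(N-2) \geq 1$, Lemma \ref{lem-identities} yields
$$
\sigma \dot{A} \geq \eta - C |v'(0)| \geq \frac{\eta}{2} - \frac{C^2}{2\eta} |v'(0)|^2 \geq \frac{\eta}{2} - \frac{C^2}{2\eta} \dot{P}.
$$
Integrating over $[0,T]$, we obtain
\begin{equation}
\label{time}
\frac{\eta T}{2} \leq 2C + \frac{C^3}{\eta}.
\end{equation}
Thus $T$ cannot be arbitrarily large, which proves (\ref{exit}) for this $\Psi_0$.
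Finally, given $\delta > 0$, Theorem \ref{theorem-saddle} shows that $\Psi_0 := \Psi_a$ with small $a > 0$ satisfies the above
assumptions as well as $\| \Psi_0 - \Phi \|_{H^1(\Gamma)} \leq \delta$. The proof of Theorem \ref{theorem-instability} is complete. \qed

\begin{remark}
By (\ref{cubic}) and (\ref{time}), the solution with the initial datum $\Psi_a$ leaves the fixed $\epsilon$-neighborhood of the orbit
within a time $\mathcal{O}(a^{-6})$ as $a \to 0^+$. We do not expect this bound to be sharp. Unlike the normal form of \cite{KP1},
the argument does not describe the trajectory before it leaves.
\end{remark}

\end{document}
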